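\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\bff}{\mathbf f}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\sT}{\mathsf T}
\newcommand{\bL}{\mathbb L}
\newcommand{\one}{\mathbb I}
\newcommand{\As}{{\rm As}^+}
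\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\mx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Inner product formula for Yoshida lifts of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the Petersson norm of the Yoshida lift of every form, new or old, on an Eichler order of any level, when the underlying representation is cuspidal and not Galois self-dual. We then determine the kernel of the lifting. At minimal level the Atkin--Lehner signs are the only obstruction to non-vanishing. At higher level there is exactly one more, which comes from a coincidence of local gamma factors.
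\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Petersson norm of a theta lift is a special $L$-value multiplied by local factors, and arithmetic applications need these factors exactly. We determine them here for Yoshida lifts attached to Eichler orders of any level.

Let $F$ be $\Q\oplus\Q$ or a real quadratic field, with discriminant $\Delta$ and conjugation $x\mapsto\bar x$. Let $\pi$ be the cuspidal representation of ${\rm PGL}_2(\A_F)$ generated by a holomorphic newform of weight $(2k_1+2,2k_2+2)$, $k_1\ge k_2\ge0$, and conductor $\mathfrak N$. We assume throughout that $\pi$ is not isomorphic to its Galois conjugate $\bar\pi$.

Yoshida \cite{Yos} transferred $\pi$ to a totally definite quaternion algebra and used the resulting form to combine theta series of degree two. For $F=\Q\oplus\Q$ and square-free level, B\"ocherer and Schulze-Pillot \cite{BSP} treated vector-valued lifts and proved their non-vanishing, and a norm formula was given in \cite{BDSP}. Hsieh and Namikawa \cite{HN} obtained a norm formula and non-vanishing for both kinds of $F$ under three hypotheses: $\mathfrak N$ is square-free, is prime to $\Delta$, and is divisible by a rational prime split in $F$. Their order has the smallest possible level. We treat every conductor, every level and every form on the order.

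The statement requires some notation. Let $D_0$ be any definite quaternion algebra over $\Q$ and put $D=D_0\otimes F$. Let $N^-$ be the product of the primes ramified in $D_0$ and split in $F$. Let $N=N^+N^-$, where $N^+$ is any positive integer prime to $N^-$, and let $R\subset D$ be an Eichler order of level $N^+\mathcal O_F$. Let $\cM(\pi)$ be the space of vector-valued forms of level $R$ belonging to $\pi$. It is non-zero exactly when $N^-\mid\mathfrak N\mid N$. For $p\mid N$ let $w_p$ be the Atkin--Lehner involution of $\cM(\pi)$ at $p$; at a split prime it acts at both places above $p$.

To $R$ belongs a quaternary lattice $L$ of level $N\Delta$, whose discriminant we denote by $d_L$. The Yoshida lift $\Theta_\bff$ of $\bff\in\cM(\pi)$ is a Siegel cusp form of weight ${\rm Sym}^{2k_2}\otimes\det^{k_1-k_2+2}$ on $\Gamma_0^{(2)}(N\Delta)$; see \S4. All $L$-functions are complete, and $\gamma_p(s)$ is the Asai gamma factor \eqref{gamma}.

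\begin{thma}
For every $\bff\in\cM(\pi)$,
\[
\pair{\Theta_\bff}{\Theta_\bff}=\frac{(N\Delta)^3}{2^{2k_1+2}\,d_L}\;L(1,\As(\pi))\prod_{p\mid\Delta,\ p\nmid N}(1+p^{-1})\cdot\Big\langle\prod_{p\mid N}\cY_p\,\bff,\ \bff\Big\rangle_R,
\]
where the $\cY_p$ are the explicit local operators of Definition \ref{defT}.

Suppose that $N$ is the least positive integer in $\mathfrak N$. Then $\cY_p=\mathfrak e_p(1+w_p)$ with the following scalar $\mathfrak e_p$. Let $n=\ord_pN$, let $e$ be the ramification index of $p$, and let $\fc$ be the largest exponent in $\mathfrak N$ of a prime above $p$. If $\fc=1$, or if $p$ splits and the two exponents differ, then $\mathfrak e_p=1$. In the other cases
\[
\mathfrak e_p=\begin{cases}
n+1-r&\text{if }\gamma_p(s)=p^{r(1-2s)},\ r\in\Z,\ r>\frac{\fc}{2e}+1,\\[4pt]
\dfrac{n+\frac{p+1}{p-1}\big(1-p^{-1-n/2}\gamma_p(1)^{-1}\big)}{2L(1,\As(\pi_p))}&\text{otherwise.}
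\end{cases}
\]
\end{thma}

\begin{Remark}
(i) In the first line, $2r$ is the conductor exponent of $\As(\pi_p)$ minus $\ord_p\Delta$. The norm thus acquires an integer factor which measures the drop of the Asai conductor. This has no counterpart at square-free level.

(ii) If $F$ is a field we may take $N^-=1$. Every Hilbert newform as above is then covered, including those of level one and those ramified at wildly ramified primes of $F$.

(iii) Under the hypotheses of \cite{HN}, the $L$-value and the Euler factors agree with \cite[Theorem 5.7]{HN}; see also Remark \ref{genus}. The elementary constant differs from the one printed in the arXiv version, by $(2k_1+1)(2k_2+1)$ and a power of $2$. In that version the proof of Proposition 5.4 yields $1/\dim\cW$ where the statement has its square, and Proposition 6.2 uses Lebesgue measure in place of the self-dual one. We therefore derive all constants afresh.
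\end{Remark}

Our second result describes the kernel. Let $\Sigma$ be the set of split primes $p=\fp\bar\fp$ dividing $N^+$ at which $\pi_\fp$ and $\pi_{\bar\fp}$ have the same $L$-factor and the same $\varepsilon$-factor. For $p\in\Sigma$ the local factor of $\cM(\pi)$ has the basis $v_i\otimes v_j'$, where $v_i$ and $v_j'$ are the translates of the two new vectors by $\diag(1,p^i)$ and $\diag(1,p^j)$. Put $\mathsf s_p(v_i\otimes v_j')=v_j\otimes v_i'$.

\begin{thmb}
For $\bff\in\cM(\pi)$, we have $\Theta_\bff=0$ if and only if
\[
\prod_{p\mid N}(1+w_p)\prod_{p\in\Sigma}(1+\mathsf s_p)\,\bff=0 .
\]
\end{thmb}

\begin{corc}
Let $N$ be the least positive integer in $\mathfrak N$. If $\bff\ne0$ is fixed by all $w_p$, then $\Theta_\bff\neq0$.
\end{corc}

\begin{Remark}
(i) Corollary C is false for general $N$. If $p\in\Sigma$ and $n=\fc+2$, then $(v_0+v_2)\otimes v_1'-v_1\otimes(v_0'+v_2')$ is fixed by $w_p$ and lifts to zero. When $\fc\geq2$ this does not require $\pi_\fp\simeq\pi_{\bar\fp}$.

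(ii) The results of \cite{Rob,SS} show that certain spaces of lifts are non-zero, and \cite{JLR} gives explicit Schwartz data producing paramodular vectors away from wild ramification. Theorem B concerns Yoshida's theta series themselves.

(iii) We do not treat Galois self-dual or non-cuspidal $\pi$, or orders which are not maximal at $N^-$.
\end{Remark}

Norm formulas are a main input in the study of congruences between Yoshida lifts and stable forms \cite{BDSP,AK}. The one in \cite{HN} comes from the Rallis inner product formula, by summing matrix coefficients over double cosets. We also start from the Rallis formula, but evaluate no ramified matrix coefficient. An exact formula for the index $[L:L\cap hL]$ and Shimizu's lift turn the local integral into a sum of Asai zeta integrals. These are determined by their functional equation and a support property, an idea that we take from Nelson, Pitale and Saha \cite{NPS}, who treated a representation paired with itself.

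Sections 2--4 set up old vectors, Asai factors and the lift. Section 5 deduces the theorems from local statements. The local integrals are computed in \S6, and their kernels in \S7.

\section{Notation and definitions}
\subsection{Basic notation}
Let $\psi$ be the standard character of $\A/\Q$, and let $\one_S$ be the characteristic function of $S$. The symbol $\oint$ denotes the mean value over the unit circle.

For a prime $p\nmid N^-$ put $E=F\otimes\Q_p$, with ring of integers $O=\Z_p[\vartheta]$ and ramification index $e$. Let $\varpi=p$ if $e=1$, and let $\varpi$ be a uniformizer if $e=2$. Put
\[
\delta=\vartheta-\bar\vartheta,\qquad \im x=(x-\bar x)/\delta,\qquad \psi_E=\psi_p\circ\im .
\]
Then $O$ is self-dual for $\psi_E$. We write
\[
R_n=\mx{O}{O}{p^nO}{O},\quad w_n=\mx{0}{1}{p^n}{0},\quad t=\diag(1,p),\quad \mathbf n(u)=\mx1u01,\quad\bar{\mathbf n}(u)=\mx10u1 .
\]
The representation $\pi_p$ is tempered, by Deligne and by \cite{Bla}. We realize it in its Kirillov model for $\psi_E$, with the $L^2$ inner product for which $O^\times$ has volume one. Let $\cV[i,j]$ be the space of vectors fixed by the unit group of $\mx{O}{\varpi^{-i}O}{\varpi^jO}{O}$. Put $\cV_n=\cV[0,en]$, and let $\cV_n^+$ be its $w_n$-fixed part.

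\subsection{Old vectors}
Fix $\fp\mid p$, of norm $q$. Let $\fc$ be the conductor exponent and $\varepsilon$ the root number of $\pi_\fp$. Let $\cU[i,j]$ and $\cU_n$ be the analogues of $\cV[i,j]$ and $\cV_n$ for $\pi_\fp$. We identify a Kirillov function invariant under units with the Laurent series whose $k$-th coefficient is its value at $\varpi^k$. The new vector is then $W^\circ(z)=L(s,\pi_\fp)$ with $z=q^{1/2-s}$, so
\[
W^\circ(z)^{-1}=1-a_\fp z+z^2/q,\quad 1+\varepsilon z/q,\quad 1\qquad\text{for }\fc=0,\quad\fc=1,\quad\fc\ge2 .
\]
By \cite{Cas}, $\cU[i,j]$ has the basis $z^kW^\circ$, $i\le k\le j-\fc$, and
\begin{equation}\label{w}
(w_nW)(z)=z^{-2}B(z)W(z^{-1}),\qquad B(z)=\varepsilon z^{en-\fc+2}\,W^\circ(z)/W^\circ(z^{-1}).
\end{equation}
For $en\geq\fc$, $B$ is a Blaschke product of degree $en-\fc+2$ with real coefficients. If $\fc=1$ put $a_\fp=-\varepsilon(1+q^{-1})$. Then
\begin{equation}\label{B}
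B(z)=z^{en}\,\frac{z^2-a_\fp z+q^{-1}}{1-a_\fp z+q^{-1}z^2}\qquad(\fc\le1).
\end{equation}
Let $A$ be multiplication by $z+z^{-1}$ followed by the orthogonal projection to $\cU_n$. It is self-adjoint and of norm less than $2$. It is a variant of Pizer's operator \cite{Piz}.

\begin{lm}\label{basis}
Let $n\ge1$. For each $\theta\in(0,\pi)$ with $\eta:=-B(e^{i\theta})\in\{\pm1\}$ put
\[
W_\theta=\frac{1+\eta B(z)}{1-2z\cos\theta+z^2}.
\]
These vectors form an orthogonal basis of $\cU_n$. They have constant term $1$, and $AW_\theta=2\cos\theta\,W_\theta$, $w_nW_\theta=\eta W_\theta$.
\end{lm}
\begin{proof}
The argument of $B(e^{i\theta})$ increases strictly, by $(en-\fc+2)\pi$, on $[0,\pi]$. So the number of angles is $\dim\cU_n$. The polynomial $(1+\eta B)/W^\circ$ has degree at most $en-\fc+2$ and vanishes at $e^{\pm i\theta}$, so $W_\theta\in\cU_n$. The sign under $w_n$ follows from \eqref{w}. Finally,
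\begin{equation}\label{perp}
(z+z^{-1}-2\cos\theta)W_\theta=z^{-1}(1+\eta B)=z^{-1}+\eta\,w_n(z^{-1})
\end{equation}
is orthogonal to $\cU_n$.
\end{proof}

If $p$ splits, we mark the objects attached to the second place by a prime and arrange that $\fc\ge\fc'$. Vectors of $\cV_n=\cU_n\otimes\cU_n'$ are series $v(z,z')$, and $t$ acts by $zz'$. We have $B=B'$ exactly when the two $L$-factors and the two $\varepsilon$-factors agree. If $\fc\le1$, the numerator of $B-B'$ given by \eqref{B} is $(a_\fp-a_\fp')(1-p^{-1})z^{n+1}(z^2-1)$. Hence
\begin{equation}\label{disjoint}
\fc\le1,\ B\ne B'\quad\Longrightarrow\quad B(z)\ne B'(z)\ \text{ for }|z|=1,\ z\ne\pm1 .
\end{equation}

\section{Asai $L$-functions}
Let $\As(\pi)$ be the Asai transfer of $\pi$; at a split place it is the tensor product of the two components. We have $L(s,\As(\pi_\infty))=\Gamma_\C(s+k_1+k_2+1)\Gamma_\C(s+k_1-k_2)$, where $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. Since $\pi\not\simeq\bar\pi$, the value $L(1,\As(\pi))$ is finite and non-zero (\cite[Theorem 4.3]{GS}; see \cite[\S3]{HN}).

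Let $p\nmid N^-$, let $\chi_E$ be the quadratic character of $E/\Q_p$, and put
\begin{equation}\label{gamma}
\gamma_p(s)=\gamma(s,\As(\pi_p),\psi_p)/\varepsilon(s,\chi_E,\psi_p).
\end{equation}
For a $\psi_E$-Whittaker function $W$ of $\pi_p$ and a Schwartz function $\Phi$ on $\Q_p^2$ put
\[
\Psi(s,W,\Phi)=\int_{\mathbf n(\Q_p)\backslash\GL_2(\Q_p)}W(g)\Phi((0,1)g)|\det g|^s\,dg .
\]
This converges for ${\rm Re}\,s>0$ and is rational in $p^{-s}$. If $\widehat\Phi$ is the symplectic Fourier transform, then
\begin{equation}\label{FE}
\Psi(1-s,W,\widehat\Phi)=\gamma_p(s)\Psi(s,W,\Phi).
\end{equation}
This is the functional equation of Jacquet and Flicker, with the factor identified in \cite[Theorem A]{CCI}; take $\xi=\delta^{-1}$ there.

Put $n_0=\fc/e$. We say that \emph{condition $(*)$ holds} if $\gamma_p(s)=p^{r(1-2s)}$ for an integer $r>n_0/2+1$. Define
\[
\rho^+=\begin{cases}
\frac{p+1}{p-1}&\fc=0,\\[2pt]
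\frac{p+1}{e(p-1)}&\fc=1,\\[2pt]
n_0+2-2r&\fc\ge2,\ (*)\text{ holds},\\[2pt]
\frac{p+1}{p-1}\big(1-p^{-1-n_0/2}\gamma_p(1)^{-1}\big)&\fc\ge2,\ (*)\text{ fails},
\end{cases}
\qquad
\rho^-=\begin{cases}\frac{q+1}{e(q-1)}&\fc=1,\\[2pt] \frac{2-\fc}{e}&\fc\ge2.\end{cases}
\]

\section{Yoshida lifts}
\subsection{Groups and lattices}
Let $*$ be the main involution and $V=\{x\in D: x^*=\bar x\}$. Let $Q$ be a positive rational multiple of the form $xx^*$. The group $H=(D^\times\times\Q^\times)/F^\times$ acts by $(g,\alpha)x=\alpha^{-1}gx\bar g^*$. This identifies $H$ with ${\rm GSO}(V)$; let $\nu$ be its similitude character.

For $p\nmid N^-$ we identify $D_p$ with ${\rm M}_2(E)$ so that $R_p=R_n$, $n=\ord_pN$. The space $V_p$ is similar to the space of Hermitian matrices with the determinant form, on which the action is $\alpha^{-1}gx\,{}^t\bar g$. Put
\[
\bL_n=\left\{\mx{\alpha}{p^nu}{p^n\bar u}{p^n\beta}:\alpha,\beta\in\Z_p,\ u\in O\right\}.
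\]
We fix a lattice $L\subset V$ such that $L_p$ corresponds to $\bL_n$ or to its dual for each $p\nmid N^-$, and is similar to the maximal order of $D_{0,p}$ for $p\mid N^-$. We scale $Q$ so that $Q(L)$ generates $\Z$.

Then $L$ has level $N\Delta$, and $\widehat L$ is stable under $U=(\widehat R^\times\times\widehat\Z^\times)/\widehat{\mathcal O}_F^\times$. Its discriminant $d_L=[L^\vee:L]$ is $N^2\Delta$ if no dual is taken, and $N^2\Delta^3$ if duals are taken everywhere. For odd $\Delta$ the lattice of \cite{HN} is of the second kind.

\subsection{Theta series}
Let $\cW=\C[X_1,Y_1]_{2k_1}\otimes\C[X_2,Y_2]_{2k_2}$, with the action $\tau$ of $D_\infty^\times/F_\infty^\times$. Let $\cL=\C[X,Y]_{2k_2}$, with the action $\sigma={\rm Sym}^{2k_2}\otimes\det^{k_1-k_2+2}$ of $\GL_2(\C)$. On binary forms of degree $m$ we use the Hermitian form for which the monomials are orthogonal and $\|X^iY^{m-i}\|^2=\binom mi^{-1}$. We also use the invariant bilinear form with $(X^iY^{m-i},X^{m-i}Y^i)=(-1)^i\binom mi^{-1}$.

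Identify $(V_\infty,Q)$ with the Hamilton quaternions, and write $x_j=\mx{\alpha_j}{\beta_j}{-\bar\beta_j}{\bar\alpha_j}$. Let $P:V_\infty^2\to\cW\otimes\cL$ be the pluriharmonic polynomial of \cite[\S\S4.5, 6.1]{HN}. It is equivariant for $\SO(4)\times{\rm U}(2)$, and its coefficient of $X_1^{2k_1}X_2^{2k_2}X^{2k_2}$ is
\begin{equation}\label{top}
(\alpha_1\beta_2-\beta_1\alpha_2)^{k_1-k_2}\beta_1^{2k_2}.
\end{equation}
Put $\varphi_\infty(x)=P(x)e^{-2\pi(Q(x_1)+Q(x_2))}$.

The space $\cM(\pi)$ consists of the functions $\bff:D^\times\backslash D_\A^\times/\A_F^\times\widehat R^\times\to\cW$ with $\bff(hh_\infty)=\tau(h_\infty)^{-1}\bff(h)$ whose coordinates lie in the Jacquet--Langlands transfer of $\pi$. It is the tensor product of the local spaces of $R_p^\times$-fixed vectors. We view $\bff$ as a function on $H(\A)$.

Let $h$ run over ${\rm Cl}=H(\Q)\backslash H(\A_f)/U$. Put $L_h=V\cap h\widehat L$ and $\Gamma_h=\SO(V)(\Q)\cap hUh^{-1}$, and let $\nu_h$ be the positive rational number in $\nu(h)\widehat\Z^\times$. Let $S_x$ be the symmetric matrix of the binary form $Q(t_1x_1+t_2x_2)$. We define
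\begin{gather*}
\Theta_\bff(Z)=\sum_{h}\frac{\nu_h^{-k_1}}{\#\Gamma_h}\sum_{x\in L_h^2}(P(x),\bff(h))\,e^{2\pi i\tr(S_xZ)/\nu_h},\qquad
\pair\bff\bff_R=\sum_h\frac{\|\bff(h)\|^2}{\#\Gamma_h},\\
\pair{\Theta_\bff}{\Theta_\bff}=\int_{\Gamma_0^{(2)}(N\Delta)\backslash\mathfrak H_2}\|\sigma(Y^{1/2})\Theta_\bff(X+iY)\|^2\,\frac{dX\,dY}{(\det Y)^3}.
\end{gather*}

\subsection{The local operators}
For $p\mid N^+$ the involution $w_p$ is $w_n$ with $n=\ord_pN$. For $p\mid N^-$ it is translation by a uniformizer of $D_{0,p}$.

When $2m/e$ is an integer, $\diag(1,\varpi^m)$ identifies $\cV_{n-2m/e}$ with the \emph{concentric} subspace $\cV[m,en-m]$ of $\cV_n$. This respects the Atkin--Lehner involutions. We regard operators on $\cV_{n-2m/e}$ as operators on $\cV_n$ that vanish on the orthogonal complement.

\begin{defn}\label{defT}
For $p\mid N^-$ put $\cY_p=1+w_p$. For $p\mid N^+$ and $n=\ord_pN$ put
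\[
\cY_p=L(1,\As(\pi_p))^{-1}\sum_{m\ge0}p^m\big(\sT_{n-2m}-\sT_{n-2m-2/e}\big).
\]
Here $\sT_n=0$ if $n<0$ or $\cV_n=0$, and $\sT_0$ is otherwise the scalar $\iota(1+p^{-1})L(1,\As(\pi_p))$, with $\iota=\prod_{\fp\mid p}(1+q^{-1})$. For $n\ge1$, $\sT_n$ vanishes on the $(-1)$-eigenspace of $w_n$ and is given on $\cV_n^+$ as follows.

(i) If $E$ is a field, then
\begin{equation}\label{Tfield}
\sT_n=\frac2e\sum_{\zeta^e=1}\big(n+\rho(\zeta)\big)(2-\zeta A)^{-1},
\end{equation}
where $\rho(\zeta)=\rho^\pm$ according as $B(\zeta)=\varepsilon\zeta^\fc$ is $\pm1$.

(ii) If $p$ splits, let $B/B'=\sum_{j\in\Z}g_jz^j$ on the unit circle. Each $W_\theta\otimes W'_{\theta'}$ in $\cV_n^+$ is an eigenvector of $\sT_n$, with eigenvalue
\begin{equation}\label{Tsplit}
\mathsf t(\theta,\theta')=\begin{cases}
\dfrac{1-\sum_{j\ge0}g_j\cos j\theta-\sum_{j<0}g_j\cos j\theta'}{(\cos\theta-\cos\theta')^2}&\theta\ne\theta',\\[6pt]
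(n+\rho^+)\|W_\theta\|^2&\theta=\theta',\ B=B',\\
(n+2-\fc)\|W_\theta\|^2&\theta=\theta',\ B\ne B'.
\end{cases}
\end{equation}
\end{defn}

\section{Rallis inner product formula for Yoshida lifts}
Put $U_1=U\cap\SO(V)(\A_f)$. On the $R_p^\times$-fixed vectors define
\[
\cZ_p=\int_{\SO(V_p)}[L_p:L_p\cap hL_p]^{-2}\,\pi_p(h)\,dh,\qquad {\rm vol}(U_{1,p})=1,
\]
where $\pi_p$ means its transfer to $D_p^\times$ if $p\mid N^-$. The integral converges absolutely because $\pi_p$ is tempered. The next two propositions are proved in \S6 and \S7.

\begin{prop}\label{local}
The operator $\zeta_p(1)\zeta_p(2)L(1,\As(\pi_p))^{-1}\cZ_p$ equals $\cY_p$ if $p\mid N$, and $1+p^{-1}$ if $p\mid\Delta$ and $p\nmid N$. If $N$ is the least positive integer in $\mathfrak N$, then $\cY_p=\mathfrak e_p(1+w_p)$.
\end{prop}

\begin{prop}\label{kernel}
For $p\mid N$, the kernel of $\cY_p$ is that of $1+w_p$ if $p\notin\Sigma$, and that of $(1+w_p)(1+\mathsf s_p)$ if $p\in\Sigma$.
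\end{prop}

We use the Rallis formula in the following form \cite[Theorem 11.3]{GQT}. Let $\phi_1,\phi_2$ be automorphic forms on ${\rm O}(V)$ whose constituents have partial standard $L$-function $L^S(s,\As(\pi))$ and lift to zero on the smaller symplectic groups. Give $\Sp_4(\Q)\backslash\Sp_4(\A)$ volume one, and give $V_v^2$ its self-dual measure. For a large finite set $S$ of places,
\begin{equation}\label{Rallis}
\pair{\theta(\varphi_1,\phi_1)}{\theta(\varphi_2,\phi_2)}=\frac{L^S(1,\As(\pi))}{\zeta^S(2)\zeta^S(4)}\int_{{\rm O}(V_S)}\pair{\omega(h)\varphi_1}{\varphi_2}\pair{h\phi_1}{\phi_2}\,dh .
\end{equation}
Here $\omega$ is the Weil representation, and the maximal compact subgroups outside $S$ have volume one. Both sides are quadratic in the Haar measure of ${\rm O}(V_S)$, so we may choose that measure freely. The formula is stated in \cite{GQT} for one irreducible representation. It extends to finite sums by polarization, since lifts of inequivalent representations are orthogonal by Howe duality.

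\begin{proof}[Proof of Theorems A and B and Corollary C]
The similitude maps ${\rm Cl}$ onto the finite group $\mathcal C=\nu(H(\A_f))/\nu(H(\Q))\nu(U)$. The fibre through $h$ is
\[
\SO(V)(\Q)\backslash\SO(V)(\A_f)/hU_1h^{-1}.
\]
The part $\Theta_{\bff,h}$ of $\Theta_\bff$ coming from this fibre is the theta lift of $\bff(\,\cdot\,h)$ for the space $(V,\nu_h^{-1}Q)$. Its finite test function is $\one_{\widehat L_h^2}$, and the measure gives volume one to $\SO(V_\infty)hU_1h^{-1}$.

These lifts are cuspidal. Indeed, a non-zero lift to a smaller symplectic group would make $1$ a Satake parameter of $\As(\pi_p)$ for almost all $p$. Then $\pi_p\simeq\bar\pi_p$ for almost all $p$, against strong multiplicity one.

Lifts from different fibres are orthogonal. By Hasse's norm theorem the ratio of the two scalings fails to be a norm from $F_p$ at some $p$. The two local spaces then have opposite Hasse invariants. A representation of $\Sp_4(\Q_p)$ cannot come from both, because its first occurrence dimensions in the two Witt towers have sum at least $12$ \cite{KR}.

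Each $L_p$ has an improper automorphism normalizing $U_p$: transposition, or the main involution if $p\mid N^-$. So $\bff(\,\cdot\,h)$ extends uniquely to ${\rm O}(V)(\Q)\backslash{\rm O}(V)(\A)$, invariantly under the $h$-conjugates of these automorphisms. Give the enlarged compact groups at finite places volume one, and give ${\rm O}(V_\infty)$ volume two. The extension then has the same lift and the same norm.

Apply \eqref{Rallis} and sum over $\mathcal C$. A finite place in $S$ contributes ${\rm vol}(L_p)^2\cZ_p=|d_L|_p\,\cZ_p$. The non-identity component of ${\rm O}(V_\infty)$ contributes Petersson products on $H$ of forms in $\bar\pi$ with forms in $\pi$, and these vanish. By Lemma \ref{arch}, the identity component contributes
\[
2^{-2k_1-3}L(1,\As(\pi_\infty))/\zeta_\infty(2)\zeta_\infty(4).
\]
For $p\nmid N\Delta$ we have $\cZ_p=L(1,\As(\pi_p))/\zeta_p(2)\zeta_p(4)$; see \eqref{Z0}. Therefore
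\[
\frac{\pair{\Theta_\bff}{\Theta_\bff}}{{\rm vol}(\Gamma_0^{(2)}(N\Delta)\backslash\mathfrak H_2)}
=\frac{L(1,\As(\pi))}{2^{2k_1+3}d_L\,\zeta(2)\zeta(4)}\Big\langle\prod_{p\mid N\Delta}\frac{\zeta_p(2)\zeta_p(4)}{L(1,\As(\pi_p))}\cZ_p\,\bff,\ \bff\Big\rangle_R .
\]
By Siegel's formula \cite{Sie} the volume is $2\zeta(2)\zeta(4)(N\Delta)^3\prod_{p\mid N\Delta}\zeta_p(1)/\zeta_p(4)$. Proposition \ref{local} now gives Theorem A.

By polarization and $L(1,\As(\pi))\neq0$, we have $\Theta_\bff=0$ exactly when $\prod_p\cY_p\bff=0$. The kernel of a tensor product of operators depends only on their kernels, so Proposition \ref{kernel} gives Theorem B. At minimal level every $\mathsf s_p$ is the identity, and Corollary C follows.
\end{proof}

\begin{Remark}\label{genus}
The classical form in \cite{HN} is the summand $\Theta_{\bff,1}$. It equals $\Theta_\bff$ if $\Delta$ has at most one prime factor. In general the characters of $\mathcal C$ are genus characters of $F$. Suppose that no twist of $\pi$ by a non-trivial one is isomorphic to $\pi$ or $\bar\pi$. Expanding the characteristic function of a fibre in these characters then shows that all the summands have the same norm.
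\end{Remark}

\section{The calculations of the local integrals}
\subsection{The infinite place}
\begin{lm}\label{arch}
For $u\in\cW$,
\[
\int_{V_\infty^2}\|(\varphi_\infty(x),u)\|^2dx=2^{-2k_1-3}\frac{L(1,\As(\pi_\infty))}{\zeta_\infty(2)\zeta_\infty(4)}\,\|u\|^2 .
\]
\end{lm}
\begin{proof}
By Schur's lemma for $\SO(4)\times{\rm U}(2)$, the integral is $(2k_2+1)I\|u\|^2$. Here $I$ is the integral of the squared modulus of \eqref{top} against $e^{-4\pi(Q(x_1)+Q(x_2))}dx$. This measure has mass $2^{-4}$, and for it the $\alpha_j,\beta_j$ are independent complex Gaussians of variance $1/4\pi$. Integrating first over $x_2$ and then over $x_1$ gives
\[
I=2^{-4}(4\pi)^{-2k_1}(k_1-k_2)!\,\frac{(k_1+k_2+1)!}{2k_2+1}.
\]
It remains to use $\zeta_\infty(2)\zeta_\infty(4)=\pi^{-3}$.
\end{proof}

\subsection{Finite places: an index formula}
If $p\mid N^-$, then $\SO(V_p)=U_{1,p}\sqcup w_pU_{1,p}$ stabilizes $L_p$, so $\cZ_p=1+w_p$. When $w_p=1$ we have $L(1,\As(\pi_p))=\zeta_p(1)\zeta_p(2)$. This settles Proposition \ref{local} at such primes.

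From now on $p\nmid N^-$, and we write $\pi$ for $\pi_p$. A lattice and its dual give the same index, so we take $L_p=\bL_n$ and write $\cZ_n$ for $\cZ_p$. Put $G=\{g\in\GL_2(E):\det g\in\Q_p^\times\}$. It acts by $x\mapsto(\det g)^{-1}gx\,{}^t\bar g$, and $\SO(V_p)=G/\Q_p^\times$ by Hilbert's Theorem 90. The group $U_{1,p}$ is generated by the images of $K_n=G\cap R_n^\times$ and $\tau_0=\diag(\varpi,\bar\varpi)$.

Write $g=\mx{a}{b}{p^nc}{d}$. For $0\le i\le n$ let $\phi_{n,i}$ be the characteristic function of
\[
a,d\in p^iO,\qquad b,c\in O,\qquad \im(bc)\in p^i\Z_p .
\]

\begin{lm}\label{index}
Let $g\in G\cap(R_n\smallsetminus\varpi R_n)$, and let $i\le n$ be maximal with $\phi_{n,i}(g)=1$. Then $[\bL_n:\bL_n\cap g\bL_n]=p^{-i}|\det g|^{-1}$.
\end{lm}
\begin{proof}
By elementary divisors, the index is the largest absolute value of a minor, of any size, of the isometry $g$ in a basis of $\bL_n$. Let $\mathfrak m$ be the ideal generated by these minors multiplied by $\det g$. We must show that $\mathfrak m=p^i\Z_p$.

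After multiplication by $\det g$, the image of $(\alpha,\beta,u)$ has coordinates
\begin{gather*}
a\bar a\alpha+p^n\tr(a\bar bu)+p^nb\bar b\beta,\qquad p^nc\bar c\alpha+p^n\tr(c\bar du)+d\bar d\beta,\\
a\bar c\alpha+a\bar du+p^nb\bar c\bar u+b\bar d\beta .
\end{gather*}
The minors of size three are the entries of the inverse, obtained by replacing $(a,b,c,d)$ with $(d,-b,-c,a)$.

For size two, the map $x\wedge x'\mapsto p^{-n}(xx'^*-x'x^*)$ identifies $\wedge^2V_p$ with the adjoint representation on $\mathfrak{sl}_2(E)$. It carries $\wedge^2\bL_n$ onto the set of $\mx{y_0}{2y_1}{2p^ny_2}{-y_0}$ with $y_0\in\Z_p+p^n\delta\Z_p$ and $y_1,y_2\in O$. Put $y=bcy_0-acy_1+bdy_2$. After multiplication by $\det g$, the image of $(y_0,y_1,y_2)$ is
\[
\big((\det g)y_0+p^n\tr y+p^n\delta\im y,\ \ -aby_0+a^2y_1-p^nb^2y_2,\ \ cdy_0-p^nc^2y_1+d^2y_2\big).
\]

These formulas show that $\mathfrak m\subset p^i\Z_p$. They also show that $\mathfrak mO$ contains $a^2$, $d^2$, $p^nb^2$, $p^nc^2$, $\im(bc)$, and every product of $a$ or $d$ with one of $b,\bar b,c,\bar c$. If $a$ or $d$ is not in $\varpi O$, then $\mathfrak m=\Z_p$. Otherwise one of $b,c$, say $b$, is not in $\varpi O$. Then $bO+\bar bO=O$, so $\mathfrak mO$ contains $a$, $d$, $p^n$ and $\im(bc)$. Hence $\mathfrak m\supset p^i\Z_p$.
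\end{proof}

Give $G$ the Haar measure with ${\rm vol}(K_0)=\iota$, so that ${\rm vol}(K_n)=p^{-2n}$ for $n\ge1$. Put
\[
I_n(\phi)=p^{2n}\int_G\phi(g)|\det g|^2\pi(g)\,dg,\qquad\cG_n=\sum_{i=0}^np^{2i}I_n(\phi_{n,i}),
\]
and put $\cG_n=0$ for $n<0$. The $\phi_{n,i}$ are bi-invariant under $K_n$ and invariant under conjugation by diagonal units. So $\cG_n$ preserves $\cV_n$, and kills the vectors orthogonal to $\cV_n$ that are fixed by diagonal units.

For $0<i<n$ define $\phi'_{n,i}$ like $\phi_{n,i}$, but with the condition $\im(bc)\in p^{i-1}\Z_p$. Then $\phi'_{n,i}(g)=\phi_{n-2,i-1}(p^{-1}t^{-1}gt)$. With the concentric convention this gives
\begin{equation}\label{prime}
\sum_{0<i<n}p^{2i}I_n(\phi'_{n,i})=p^2\cG_{n-2}.
\end{equation}

\begin{lm}\label{ZG}
For $n\ge1$ we have $\cZ_n=(1-p^{-2})(\cG_n-\cG_{n-2/e})$. Moreover $\cZ_0=(1-p^{-4/e})\iota^{-1}\cG_0$.
\end{lm}
\begin{proof}
The set $G\cap(R_n\smallsetminus R_n\tau_0)$ is a fundamental domain for $\tau_0^\Z$, and $R_n\tau_0=\varpi R_n$. Put $\phi=\phi_{n,0}+(1-p^{-2})\sum_{i\ge1}p^{2i}\phi_{n,i}$ and $\tilde\phi(g)=\phi(g\tau_0)\one_{R_n}(g)$. For $n\geq1$, Lemma \ref{index} gives
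\[
\cZ_n=I_n(\phi)-p^{-4/e}I_n(\tilde\phi).
\]
For $n=0$ the same holds with an extra factor $\iota^{-1}$, and $\tilde\phi=\phi$.

Let $n\geq1$. If $e=1$, then $\tilde\phi=p^2\big(\phi_{n,0}+(1-p^{-2})\sum_{0<i<n}p^{2i}\phi'_{n,i}\big)$, and we conclude by \eqref{prime}.

If $e=2$, then $\tilde\phi=\phi_{n,0}+(1-p^{-2})\sum_{i\ge1}p^{2i}\phi''_{n,i}$, where
\[
\phi''_{n,i}(g)=\phi_{n-1,i-1}\big(\diag(1,\varpi)^{-1}\,g\,\diag(\bar\varpi,1)^{-1}\big).
\]
Hence $\sum_{i\ge1}p^{2i}I_n(\phi''_{n,i})=p^2\cG_{n-1}$, and the claim follows.
\end{proof}

\subsection{Finite places: reduction to Asai integrals}
Let $n\ge1$ and $v,v'\in\cV_n$. For a Schwartz function $\phi$ on ${\rm M}_2(E)$ put
\[
\kappa_\phi(y)=|y|_E\int_{\det g=y}\phi(g)\pair{\pi(g)v}{v'}\,dg\qquad(y\in E^\times),
\]
where $R_n^\times\cap{\rm SL}_2(E)$ has volume one. This is the local Shimizu lift \cite{Shi}, \cite[\S13]{JL}. The function $\kappa_\phi$ lies in the Kirillov model of $\pi$. The map $\phi\mapsto\kappa_\phi$ intertwines the Weil representation $\omega_E$ of ${\rm SL}_2(E)$, attached to $\det$ and $\psi_E$, with $\pi$. For the Weyl element this is the Godement--Jacquet functional equation for all twists of $\pi$.

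\begin{lm}\label{Shimizu}
If $v$ is a basis vector $W_\theta$, or $W_\theta\otimes W'_{\theta'}$, then $\kappa_{\one_{R_n}}=\pair v{v'}\,v$.
\end{lm}
\begin{proof}
We work at one place $\fp$, and let $R$ be the component of $R_n$ there. Put $Z(\phi)=\int\phi(g)(z/q)^{\ord\det g}\pi(g)\,dg$, where the integral is over $\GL_2(F_\fp)$ and ${\rm vol}(R^\times)=1$. By Lemma \ref{basis} it suffices to prove that
\begin{equation}\label{GJ}
(1-Az+z^2)Z(\one_R)=1+B(z)w_n\quad\text{on }\cU_n .
\end{equation}
We have $z^2Z(\one_R)=q^2Z(\one_{\varpi R})$ and $zAZ(\one_R)=Z(\phi_1+\phi_2)$. Here $\phi_1$ and $\phi_2$ are $q$ times the left $R^\times$-averages of the characteristic functions of $\diag(1,\varpi)R$ and $\diag(\varpi,1)R$. They are supported on $R$, where
\[
\phi_1=\one_{\{a\notin\fp,\,d\in\fp\}}+q\,\one_{\{a,c,d\in\fp\}},\qquad\phi_2=\one_{\{a\in\fp,\,d\notin\fp\}}+q\,\one_{\{a,b,d\in\fp\}}.
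\]
So the left side of \eqref{GJ} is $Z(\one_{R^\times}+\phi_3)$, with
\[
\phi_3=\one_\fp(a)\one_\fp(d)\,(\one_{O_\fp}-q\one_\fp)(b)\,(\one_{O_\fp}-q\one_\fp)(c).
\]
For the Fourier transform with kernel $\psi_E(\tr xy^*)$ we have $\phi_3(\varpi w_nx)=q^{en+2}\widehat{\one_{R^\times}}(x)$. The Godement--Jacquet functional equation gives $Z(\widehat{\one_{R^\times}})=\varepsilon z^{-\fc}W^\circ(z)/W^\circ(z^{-1})$. Thus $Z(\phi_3)=B(z)w_n$.
\end{proof}

Let $W\in\pi$ be fixed by the diagonal units. Put $J(W)=\int_{\Q_p^\times}W(y)\,d^\times y$ and $J_m(W)=J(\bar{\mathbf n}(p^m)W)$. With $X=p^{-s}$ define
\[
\mu_j(s)=\int_{p^j\Z_p}\int_{\Q_p^\times}(\bar{\mathbf n}(u)W)(y)|y|^{s-1}d^\times y\,du,\qquad\ell_j(s)=\sum_{i\le j}X^{j-2i}\mu_i(s).
\]
Here $\Z_p$ and $\Z_p^\times$ have volume one. For a suitable measure, the Bruhat decomposition gives $\ell_j(s)=X^{-j}\Psi(s,W,\one_{p^j\Z_p\oplus\Z_p})$. So $\ell_j$ is invariant under $t^j\GL_2(\Z_p)t^{-j}$, and
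\begin{equation}\label{sym}
\ell_j(tW)=\ell_{j-1}(W),\qquad\ell_j(w_nW)=\ell_{n-j}(W),\qquad\ell_j(1-s)=\gamma_p(s)\ell_j(s),
\end{equation}
the last by \eqref{FE}.

Take $s=1$ and define $w_n$-invariant functionals
\[
\lambda_n=\ell_0+\ell_n+(1-p^{-1})\sum_{0<j<n}\ell_j\quad(n\ge1),\qquad\lambda_0=(1+p^{-1})\ell_0 .
\]
For $W\in\cV_n$ we have $\ell_j-p^{-1}\ell_{j-1}=J$ when $j\ge n$. Hence
\begin{equation}\label{rec}
\lambda_{n+1}(W)=\lambda_n(W)+J(W),\qquad\lambda_{n+1}(tW)=\lambda_n(W)+J(w_nW).
\end{equation}
Also $\ell_j=(1+p^{-1})^{-1}\sum_mp^{-|j-m|}J_m$. On $\cV_n$ we have $J_m=J$ for $m\ge n$ and $J_m=J\circ w_n$ for $m\le0$. Summing geometric series gives, on $\cV_n$,
\begin{equation}\label{lamJ}
\lambda_n=\frac{J_0+J_n}{1-p^{-1}}+\sum_{0<m<n}J_m\quad(n\ge1),\qquad\lambda_0=\frac{p+1}{p-1}J .
\end{equation}

\begin{prop}\label{diag}
For $n\ge1$, every basis vector $v$ of Lemma \ref{Shimizu} satisfies $(\cG_n-p\,\cG_{n-2})v=(1-p^{-1})\lambda_n(v)\,v$.
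\end{prop}
\begin{proof}
We have $\pair{I_n(\phi)v}{v'}=J(\kappa_\phi)$. For $0\le i\le n$ and $u\in\Z_p^\times$, a Gauss integral in the variables $b,c$ gives
\[
\big(\omega_E(\bar{\mathbf n}(up^{n-i}))\one_{R_n}\big)(p^{-i}g)=p^{-2i}\,\one_{\{a,d\in p^iO,\ b,c\in O\}}\,\psi_p\big(-\im(bc)/up^i\big).
\]
Average over $u$. On $G$ the right side becomes $p^{-2i}\phi_{n,i}$ if $i=0$ or $n$. Otherwise it becomes $p^{-2i}(\phi_{n,i}-p^{-1}\phi'_{n,i})/(1-p^{-1})$. The substitution $g\mapsto p^{-i}g$ multiplies $I_n$ by $p^{-4i}$. Hence \eqref{prime} and \eqref{lamJ} give
\[
\pair{(\cG_n-p\,\cG_{n-2})v}{v'}=(1-p^{-1})\lambda_n(\kappa_{\one_{R_n}}).
\]
Now apply Lemma \ref{Shimizu}.
\end{proof}

For unramified $\pi$, the unramified Godement--Jacquet and Asai integrals give $\cG_0=\iota(1-p^{-2})L(1,\As(\pi))=(1-p^{-1})\sT_0$. So
\begin{equation}\label{Z0}
\cZ_0=(1-p^{-4/e})(1-p^{-2})L(1,\As(\pi)).
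\end{equation}
By Lemma \ref{ZG} and Proposition \ref{diag}, the first assertion of Proposition \ref{local} is reduced to this claim: $\lambda_n(v)$ is the eigenvalue of $\sT_n$ on each basis vector $v\in\cV_n^+$.

\subsection{Finite places: the new vector}
\begin{lm}\label{new}
Let $\fc\ge2$, and assume $\fc=\fc'$ if $p$ splits. Let $v_0=\one_{O^\times}$ be the new vector of $\pi$, and let $\epsilon$ be the product of the root numbers above $p$.
\begin{enumerate}
\item If $n_0\in\Z$, then $\lambda_{n_0}(v_0)=\frac{1+\epsilon}2(n_0+\rho^+)$. If moreover $e=2$, then $\ell_j(zv_0)=0$ for all $j$.
\item If $n_0\notin\Z$, then $(*)$ holds and $\lambda_n(v_0)=n+1-r$ for $n>n_0$.
\item If $\epsilon=1$ or $n_0\notin\Z$, then $n_0+\rho^+>0$.
\end{enumerate}
\end{lm}
\begin{proof}
We use two support properties; compare \cite[\S2]{NPS}.

First, if $2\ord_\fp u>\fc$, then $\bar{\mathbf n}(u)W^\circ$ is supported on the units. Indeed $\bar{\mathbf n}(u)=w_0\mathbf n(u)w_0$. The function $\mathbf n(u)w_0W^\circ$ is supported in valuation $-\fc$, where it is a combination of characters $\chi$ of conductor exponent less than $\fc/2$. Since the central character is trivial, each $\pi_\fp\otimes\chi$ has conductor exponent $\fc$ and trivial $L$-factor. The local functional equation then shows that $w_0$ moves the support back to the units.

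Second, if $u\in p^j\Z_p$ and $2j\le n_0$, then $\bar{\mathbf n}(u)v_0$ is fixed by $\mathbf n(\varpi^\fc p^{-2j}O)$. So it vanishes where $\ord_py<2j-n_0$.

Take $W=v_0$, keep $s$ variable, and put $j_0=\lfloor n_0/2\rfloor$. By the first property $\mu_j$ is constant for $j>j_0$, and clearly $\mu_j=p^{-j}$ for $j\ge n_0$. By the second,
\begin{equation}\label{order}
\ord_{X=0}\ell_{j_0}\ge j_0-n_0>-j_0-2 .
\end{equation}
Put $X'=(pX)^{-1}$ and $D_j=X^{-j}-\gamma_p(s)^{-1}X'^{-j}$. For $j>j_0$ we have $\ell_j-X\ell_{j-1}=X^{-j}\mu_j$. By \eqref{sym} we also have $\ell_j-X'\ell_{j-1}=\gamma_p(s)^{-1}X'^{-j}\mu_j$. Solving the two equations gives
\begin{equation}\label{solve}
(X'-X)\ell_{j-1}=\mu_jD_j,\qquad(X'-X)\ell_j=p^{-1}\mu_jD_{j+1}.
\end{equation}
Hence $(\mu_j-p\mu_{j+1})D_{j+1}=0$ for $j>j_0$. For such $j$, $D_{j+1}$ vanishes identically exactly when $(*)$ holds with $r=j+1$.

Suppose that $(*)$ holds. Then $\mu_j=p^{-j}$ for $j\ge r$. The function $D_{j_0+1}$ has order $j_0+1-2r\le-j_0-3$ at $X=0$, so \eqref{order} and \eqref{solve} force $\mu_{j_0+1}=0$. Thus $\mu_j=0$ for $j_0<j<r$, and in particular $r\le\lceil n_0\rceil$. At $s=1$ we obtain
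\begin{equation}\label{caseone}
\ell_j=0\quad(j_0\le j<r),\qquad\ell_j-p^{-1}\ell_{j-1}=1\quad(j\ge r).
\end{equation}
If $(*)$ fails, then $\mu_j=p^{-j}$ for all $j>j_0$, and at $s=1$
\begin{equation}\label{casetwo}
\ell_j=\frac{1-p^{-j-1}\gamma_p(1)^{-1}}{1-p^{-1}}\qquad(j\ge j_0).
\end{equation}

Let $n_0\in\Z$, so that $\ell_{n_0-j}=\epsilon\ell_j$. If $\epsilon=-1$, then $\lambda_{n_0}(v_0)=0$. Let $\epsilon=1$. Under $(*)$, \eqref{caseone} gives $\lambda_{n_0}(v_0)=2(n_0+1-r)>0$. If $(*)$ fails and $n_0$ is odd, then $\ell_{j_0}=\ell_{j_0+1}$ forces $\gamma_p(1)^{-1}=0$, and $\lambda_{n_0}(v_0)=n_0+\frac{p+1}{p-1}$.

If $(*)$ fails and $n_0$ is even, summing \eqref{casetwo} gives $\lambda_{n_0}(v_0)=n_0+\rho^+$. This number is real because $\cZ_{n_0}$ is self-adjoint. By \eqref{order}, \eqref{solve} and temperedness, $(pX^2)^{j_0+1}\gamma_p(s)^{-1}$ is holomorphic for $|X|\le p^{-1/2}$. It has modulus one on the boundary. The maximum principle at $X=p^{-1}$ gives $\rho^+\ge0$.

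Finally let $e=2$. If $4\ord_pu>\fc+2$, then $\bar{\mathbf n}(u)(zv_0)$ is supported on $\varpi O^\times$, which does not meet $\Q_p$. The argument for \eqref{solve} gives $\ell_j(zv_0)=0$ for $j\ge\lfloor(\fc+2)/4\rfloor$. If $\fc$ is even, then $w_{n_0+1}(zv_0)=\pm zv_0$, so all the $\ell_j(zv_0)$ vanish. If $\fc$ is odd, then $w_{n_0+1/2}(zv_0)=\pm v_0$, so $\ell_j(v_0)=0$ for $j\le j_0+1$. This excludes \eqref{casetwo}, and \eqref{caseone} gives (2). In this case $n_0+\rho^+=2n_0+2-2r\ge1$.
\end{proof}

\subsection{Finite places: the split case}
The invariance of $\ell_j$ has the following consequence.
\begin{quote}
(V) Let $i_1\le j\le i_2$. If one of $W,W'$ lies in its space of level $[i_1,i_2]$ and the other is orthogonal to its space of that level, then $\ell_j(W\otimes W')=0$.
\end{quote}
Let $v=W_\theta\otimes W'_{\theta'}$, where both factors have the sign $\eta$. Put $x=2\cos\theta$ and $x'=2\cos\theta'$. We prove the three lines of \eqref{Tsplit} in turn.

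\emph{The case $\theta\ne\theta'$.} Put $v_1=(z'^{-1}-z^{-1})v\in\cV[-1,n]$. By \eqref{perp}, (V) and \eqref{sym},
\begin{align*}
(x-x')\lambda_n(v)&=\lambda_n((zz'-1)v_1)=(\ell_{-1}-p^{-1}\ell_0-\ell_n+p^{-1}\ell_{n-1})(v_1)\\
&=J(w_nv_1)-J(v_1)=2\oint(z^{-1}-z)W_\theta(z)W'_{\theta'}(z^{-1}).
\end{align*}
Multiply by $x-x'=(z+z^{-1}-x')-(z+z^{-1}-x)$ and use \eqref{perp} again:
\[
\tfrac12(x-x')^2\lambda_n(v)=\oint(1-z^2)W_\theta\,(1+\eta/B')+\oint(1-z^2)W'_{\theta'}\,(1+\eta/B).
\]
Insert $\eta W_\theta(z)=z^{-2}B(z)W_\theta(z^{-1})$ and replace $z$ by $z^{-1}$. The first integral becomes $1-\oint(1-z^2)W_\theta B'/B$. On a circle of radius slightly less than one,
\[
(1-z^2)W_\theta\,B'/B=\Big(1+2\sum_{j>0}z^j\cos j\theta\Big)\Big(\sum_jg_jz^{-j}+\eta B'\Big).
\]
Since $B'(0)=0$, the first integral is $1-g_0-2\sum_{j>0}g_j\cos j\theta$. By symmetry the second is $1-g_0-2\sum_{j<0}g_j\cos j\theta'$. This proves the first line.

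\emph{The case $B=B'$.} It suffices to show that $\lambda_n=(n+\rho^+)J$ on $\cV_n$. If $\fc\le1$, the two representations are isomorphic and $J$ is their invariant pairing. All the $J_m$ then equal $J$, and \eqref{lamJ} applies. If $\fc\ge2$, then $z^k$ is orthogonal to $\cU[i_1,i_2]$ unless $i_1\le k\le i_2-\fc$. So (V) shows that every $\ell_j$ kills $z^kz'^{k'}$ when $k\ne k'$. For $k=k'$ use Lemma \ref{new} and \eqref{rec}.

\emph{The case $\theta=\theta'$, $B\ne B'$.} Here $B(e^{i\theta})=B'(e^{i\theta})$. By \eqref{disjoint} we have $\fc\ge2$, and $\fc>\fc'$ because $B'\ne-B$. We claim that whenever $\fc\ge2$ and $\fc>\fc'$, each $u=z^k\otimes W'\in\cV_n$ satisfies
\begin{equation}\label{unbal}
\lambda_n(u)=(n+1-\fc-k)J(u)+(k+1)J(w_nu).
\end{equation}
We may take $W'=z'^{k'}W'^\circ$. If $k'+\fc'<k+\fc$, then $u\in\cV_{k+\fc}$, and (V) gives $\ell_j(u)=0$ for $j<k+\fc$. Hence $J(w_nu)=(\ell_0-p^{-1}\ell_1)(u)=0$ and $\lambda_n(u)=(n+1-\fc-k)J(u)$. Otherwise $k'>k$, and the same argument applies to $w_nu$. This proves \eqref{unbal}.

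The series $W_\theta$ and $W'_\theta$ agree up to degree $n-\fc$. So for $u=z^k\otimes W'_\theta$, both $J(u)$ and $J(w_nu)$ equal the $k$-th coefficient of $W_\theta$. Therefore $\lambda_n(v)=(n+2-\fc)\|W_\theta\|^2$.

\subsection{Finite places: the non-split case}
Let $\zeta$ run over the $e$-th roots of unity. Then $J(W)=e^{-1}\sum W(\zeta)$ and $J(w_nW)=e^{-1}\sum B(\zeta)W(\zeta)$. We claim that for $W=z^kW^\circ\in\cV_n$,
\begin{equation}\label{nonsplit}
\lambda_n(W)=\frac1e\sum_{B(\zeta)=1}(n+\rho^+)W(\zeta)+\frac1e\sum_{B(\zeta)=-1}\frac{en-\fc-2k}{e}\,W(\zeta).
\end{equation}
Both sides are $w_n$-invariant and satisfy \eqref{rec}. So it suffices to take $0\le k<e$ and the least $n$ with $W\in\cV_n$. For $\fc\ge2$ the claim is then Lemma \ref{new}. For $\fc\le1$ we have $n\le1$, and it follows from \eqref{lamJ}. In the case $\fc=1$, $e=2$, one uses $W^\circ(-\varepsilon)=\frac{p+1}{p-1}W^\circ(\varepsilon)$.

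Apply \eqref{nonsplit} to $W_\theta\in\cV_n^+$, and put $x=2\cos\theta$. If $B(\zeta)=1$, then $W_\theta(\zeta)=2/(2-\zeta x)$. If $B(\zeta)=-1$, then $W_\theta(\zeta)=0$, and $\zeta$ contributes
\[
-\frac{2\zeta}{e^2}\frac{dW_\theta}{dz}(\zeta)=\frac{2}{e^2}\,\frac{|\frac{dB}{dz}(\zeta)|}{2-\zeta x}=\frac2e\,\frac{n+\rho^-}{2-\zeta x}.
\]
This proves \eqref{Tfield}, and with it the first assertion of Proposition \ref{local}.

\subsection{Finite places: minimal level}
Let $n=\lceil n_0\rceil\geq1$. The lower levels vanish, so $\cY_p=\sT_n/L(1,\As(\pi))$.

Suppose $\fc=1$. Then $\lambda_1(v)=2J(v)/(1-p^{-1})$ on $\cV_1^+$. The possible basis vectors are the following.
\[
\begin{array}{l|c|c}
&v&L(1,\As(\pi))\\\hline
\text{split},\ \fc'=1,\ \varepsilon'=\varepsilon&W^\circ\otimes W'^\circ&\zeta_p(1)\zeta_p(2)\\
\text{split},\ \fc'=0&W^\circ\otimes(1+\varepsilon z')W'^\circ&W'^\circ(-\varepsilon/p)\\
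\text{inert},\ \varepsilon=1&W^\circ&\zeta_p(1)(1+p^{-2})^{-1}\\
\text{ramified}&(1+\varepsilon z)W^\circ&\zeta_p(2)
\end{array}
\]
In each row $J(v)=(1-p^{-1})L(1,\As(\pi))$, so $\mathfrak e_p=1$.

Suppose $\fc\ge2$. If $p$ splits and $\fc>\fc'$, then $\sT_n=2$ on $\cV_n^+$ by \eqref{unbal}. In the other cases with $n_0\in\Z$, we have $\cV_n=\C v_0$ and $\sT_n=n+\rho^+$ on $\cV_n^+$. If $n_0\notin\Z$, then $\cV_n^+$ is spanned by $v_0+w_nv_0$, and the eigenvalue is $2(n+1-r)$. The local $L$-factor is $1$ when $\fc>\fc'$ or $(*)$ holds. This completes the proof of Proposition \ref{local}.

\section{The kernels of the local integrals}
We prove Proposition \ref{kernel}. Only $p\mid N^+$ needs an argument, and we may restrict to $\cV_n^+$. If $e=1$, then $\cY_p$ is a positive multiple of
\begin{equation}\label{shell}
\sT_n+\sum_{m\ge1}(p^m-p^{m-1})\sT_{n-2m}.
\end{equation}

\subsection{The non-split case}
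By Lemma \ref{new}(3), every coefficient $n+\rho(\zeta)$ in \eqref{Tfield} is positive when $\cV_n\ne0$. So $\sT_n$ is positive definite on $\cV_n^+$. For $e=1$ we conclude by \eqref{shell}.

For $e=2$ it suffices to show that $\sT_n-\sT_{n-1}$ is positive definite on $\cV_n^+$ for each $n\geq1$. The operator $2-\zeta A$ of level $n-1$ is the compression of the one of level $n$. For a positive definite operator, the inverse of a compression, extended by zero, is at most the inverse. Since the coefficients in \eqref{Tfield} increase strictly with $n$, the claim follows. At level zero $A=2a_\fp/(1+p^{-1})$, and $\sT_0$ is $(1+p^{-1})^{-1}$ times the value of \eqref{Tfield}. So the argument also covers $n=1$.

\subsection{The split case: $\fc\ge2$ or $B=B'$}
Let $\cU_n^\eta$ be the $\eta$-eigenspace of $w_n$. For any split $p$, all the operators in \eqref{shell} preserve $\cU_n^\eta\otimes\cU_n'^\eta$. We therefore fix $\eta$.

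In the present case $B'/B$ is a Blaschke product, possibly constant, so $g_j=0$ for $j>0$. Let $\Xi$ and $\Xi'$ be the sets of angles in $(0,\pi)$ with $B=-\eta$ and $B'=-\eta$. The numerator in \eqref{Tsplit} is $1-{\rm Re}\,(B/B')(e^{i\theta'})$. Hence $\mathsf t\ge0$, and
\begin{equation}\label{graph}
\mathsf t(\theta,\theta')>0\iff\theta'=\theta\ \text{ or }\ \theta'\notin\Xi .
\end{equation}
If $B=B'$, every term of \eqref{shell} therefore kills the antisymmetric tensors.

Let $v\ne0$ lie in the kernel, and take $v$ symmetric if $B=B'$. All the terms of \eqref{shell} are positive semi-definite, so each kills $v$. Replace $v$ by its last non-zero projection to a concentric subspace, and lower $n$ accordingly. Then $\sT_nv=0$ and $v\perp\cV[1,n-1]$. We have $n\geq1$, because $\sT_0>0$.

A vector of $\cU_n^\eta$ lies in $\cU[1,n-1]$ exactly when its constant term is zero. So the orthogonal complement of this subspace in $\cU_n^\eta$ is spanned by $\sum_{\theta\in\Xi}W_\theta/\|W_\theta\|^2$. It follows that
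\[
v=\sum_{\theta\in\Xi,\ \theta'\in\Xi'}(\alpha_\theta+\alpha'_{\theta'})\,\frac{W_\theta\otimes W'_{\theta'}}{\|W_\theta\|^2\|W'_{\theta'}\|^2}
\]
for some scalars, and $\alpha_\theta+\alpha'_{\theta'}=0$ for the pairs in \eqref{graph}. If $B=B'$, this makes $v$ antisymmetric, a contradiction.

Let $B\ne B'$. Between two consecutive elements of $\Xi$ the argument of $B$ grows by $2\pi$. Either that of $B'$ grows by more, or $B'=-B$. In both cases an element of $\Xi'$ lies strictly between them. So $\Xi$ is a single point or $\Xi'\not\subset\Xi$, and in either case $\alpha_\theta$ is independent of $\theta$. Every $\theta'$ occurs in some pair of \eqref{graph}. Thus $v=0$, again a contradiction.

\subsection{The split case: $\fc\le1$ and $B\ne B'$}
Here $\sT_n$ can be indefinite, and we use binary sublattices instead. Let $P[i,j]$ be the orthogonal projection to $\cV[i,j]$.

\begin{lm}\label{binary}
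If $v\in\cV_n^+$ and $\cZ_nv=0$, then for $0\le j<n$,
\begin{equation}\label{Ej}
\sum_{i=0}^jz^{-2i}\big(P[i,n-j+i]v\big)(z,z)=0 .
\end{equation}
\end{lm}
\begin{proof}
The Hermitian form $\int_{\SO(V_p)}\pair{\omega(h)\varphi}{\varphi'}\pair{\pi(h)v}{v'}\,dh$ on $\mathcal S(V_p^2)\otimes\pi$ is positive semi-definite. This is a standard fact; compare \cite{HLS}. It is clear for the regular representation. It passes to tempered representations by dominated convergence, because the bound of \cite{CHH} applies and $\pair{\omega(h)\varphi}{\varphi'}$ is integrable against Harish-Chandra's function.

By the Cauchy--Schwarz inequality, $\one_{\bL_n^2}\otimes v$ lies in the radical of this form. Let $x_0\in V_p^2$ be the pair with coordinates $(\alpha,\beta,u)=(p^j,0,0)$ and $(0,1,0)$. Given $v'$, take for $\varphi'$ the characteristic function of the compact open set $Kx_0\GL_2(\Z_p)$, where $K\subset\SO(V_p)$ is compact open and fixes $v'$. We obtain
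\begin{equation}\label{bessel}
\int_{\SO(V_p)}\one_{\bL_n^2}(h^{-1}x_0)\pair{\pi(h)v}{v'}\,dh=0\qquad\text{for all }v'\in\pi .
\end{equation}

Let $(x_1,x_2)\in\bL_n^2$ have the same Gram matrix as $x_0$. On $t_1x_1+t_2x_2$ the linear forms $\alpha,\beta$ satisfy $\alpha\beta\equiv p^jt_1t_2$ modulo $p^n$. By Gauss's lemma their contents are $p^{j-i}$ and $p^i$ for a unique $0\le i\le j$. So the pair lies in exactly one of the sublattices
\[
\{\alpha\in p^{j-i}\Z_p,\ \beta\in p^i\Z_p,\ u\in O\}=t^iM,\qquad M=p^j\bL_{n-j}.
\]
After scaling, $x_0$ is a hyperbolic pair in $M$. By Witt's theorem ${\rm O}(M)$ is transitive on such pairs. So is $\SO(M)$, because transposition fixes $x_0$.

By Lemma \ref{index}, $\SO(M)$ is the image of $K_{n-j}\sqcup w_{n-j}K_{n-j}$. The stabilizer of $x_0$ is generated by a subgroup of $K_{n-j}$ and $\varsigma=(\diag(p,1),\diag(1,p))$. Thus \eqref{bessel} is an integral over the disjoint union of the sets $\varsigma^\Z\SO(M)t^{-i}$.

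Since $w_{n-j}t^{-i}v=t^{i-j}v$, the two cosets of $\SO(M)$ contribute equally. Put $v_1=\sum_iP[0,n-j]t^{-i}v$. We get $\sum_{k\in\Z}\pair{\varsigma^kv_1}{v'}=0$. The element $\varsigma$ acts by $z'/z$, so for $v'=v_1$ this sum is $\oint|v_1(z,z)|^2$. Hence $v_1(z,z)=0$, which is \eqref{Ej}.
\end{proof}

Suppose that $v\ne0$ in $\cU_n^\eta\otimes\cU_n'^\eta$ is killed by $\cZ_n$. Let $m$ be maximal with $v\in\cV[m,n-m]$, and write $v=(zz')^mv^\flat$. The case $j=0$ of \eqref{Ej} gives $v(z,z)=0$. So $v$ is not a pure tensor, and hence $n-2m\ge2$.

In particular $1\in\cU_{n-2m}$ and $1\in\cU'_{n-2m}$. Therefore $P[m+1,n]$ acts on $v$ by deleting the terms of degree $m$ in $z$ or in $z'$. Put
\[
f(z)=v^\flat(z,0),\qquad g(z)=v^\flat(0,z),\qquad f_0=v^\flat(0,0),\qquad \chi=f+g-f_0 .
\]
Then $(P[m+1,n]v)(z,z)=-z^{2m}\chi(z)$, and $P[0,n-m-1]v=w_nP[m+1,n]v$.

Take $j=m+1<n$ in \eqref{Ej}. The terms with $1\le i\le m$ are multiples of $v(z,z)=0$. The two others give
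\[
\chi(z)+z^{-2m-2}BB'\chi(z^{-1})=0 .
\]
By \eqref{w}, $f(z^{-1})=\eta z^{2m+2}f/B$ and $g(z^{-1})=\eta z^{2m+2}g/B'$. Hence
\[
f\,(1+\eta B')+g\,(1+\eta B)=f_0\,(1+z^{-2m-2}BB').
\]
The product $BB'$ vanishes to order $2n>2m+2$ at $z=0$. Evaluation there gives $2f_0=f_0$, so $f_0=0$. Put
\[
\xi(z)=\frac{z^{m+1}f}{1+\eta B}=-\frac{z^{m+1}g}{1+\eta B'}.
\]
This rational function is invariant under $z\mapsto z^{-1}$, and is holomorphic for $|z|<1$.

On the unit circle its poles are at most simple, because the derivative of $B$ does not vanish there. They can occur only where $B=B'$, so by \eqref{disjoint} only at $\pm1$. A function invariant under $z\mapsto z^{-1}$ has even order at $\pm1$. So $\xi$ has no poles, and $\xi=\xi(0)=0$.

Thus $f=g=0$, and $v^\flat$ is divisible by $zz'$. Since $v$ is fixed by $w_n$, it lies in $\cV[m+1,n-m-1]$. This contradicts the choice of $m$ and completes the proof of Proposition \ref{kernel}.

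\end{document}
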